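# Sharp normal approximation for randomized experiments with dyadic data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study randomized experiments in which treatment is assigned to $n$ units and outcomes are recorded on pairs of units. Li et al. (2025) showed that the Horvitz–Thompson and Hájek estimators of the global average treatment effect are asymptotically normal under Bernoulli randomization if $d_\infty=o(n^{2/3}\sigma)$, where $d_\infty$ is the maximum degree and $\sigma$ is the standard deviation of the estimator. We prove a Berry–Esseen bound of order $d_\infty/(n\sigma)$ for both estimators, under both Bernoulli and complete randomization, with no condition on the network. The bound extends to arbitrarily small assignment probabilities, and its order is attained for every degree and every rational treatment probability. We also give necessary and sufficient conditions for normality. In particular, for non-negative outcomes under Bernoulli randomization with a common treatment probability, the Horvitz–Thompson estimator is asymptotically normal if and only if a Lindeberg condition holds. Finally, we construct confidence intervals that need no tuning parameter and bound their undercoverage at the Berry–Esseen rate.

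## 1 Introduction

Many outcomes in online experiments, such as messages, calls and transactions, belong to a pair of users. When users are randomized, any two such outcomes that share a user are dependent. Social networks contain users with very many contacts, so it matters how large the degrees can be before normal-based inference fails.

Following Deng et al. (2024), Li et al. (2025) developed a design-based theory for this setting. Their Theorem 4 is a central limit theorem for Bernoulli randomization with probabilities bounded away from zero and one, under the condition $d_\infty=o(n^{2/3}\sigma)$. For complete randomization and for vanishing probabilities they give convergence rates only. Yu et al. (2026) relaxed the degree condition for the Horvitz–Thompson estimator under Bernoulli randomization with a fixed common probability. Their theorem allows $d_\infty=o(n\sigma)$, provided that the average degree $\bar d$ is bounded away from zero, the adjacency matrix has spectral norm $O(\bar d)$, and $\sigma^2$ is of order $\bar d^{\,2}/n$. The spectral condition forces $d_\infty=O(\bar d^{\,2})$, which excludes networks with bounded average degree and growing hubs.

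The estimators are, exactly or approximately, quadratic polynomials in the assignments. Normal approximation of such polynomials in independent variables is well developed (Rotar', 1979; de Jong, 1990; Privault & Serafin, 2022; Eichelsbacher et al., 2023). Bhattacharya et al. (2024) describe the possible limits of quadratic forms with zero-one coefficients. For unweighted subgraph counts under vertex sampling, Bhattacharya et al. (2022) characterize normality through truncated fourth moments, an approach that needs a small sampling probability. Under complete randomization the estimators are double-indexed permutation statistics. The bounds of Zhao et al. (1997) and Barbour & Chen (2005) for such statistics treat the quadratic part as a remainder, and Liu et al. (2026) obtain moderate deviations under boundedness conditions on the coefficients.

In this paper we determine the worst-case order of the normal approximation error for both estimators and both designs. Section 2 fixes the setting. Section 3 gives the Berry–Esseen bound, shows that it is sharp, and characterizes asymptotic normality. Section 4 treats variance estimation and confidence intervals, and Section 5 discusses what remains open. Proofs are in the Appendix.

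## 2 Dyadic interference

We use the framework of Li et al. (2025). There are $n\ge4$ units with binary treatments $Z=(Z_1,\dots,Z_n)$. The potential outcomes are fixed, and an absent interaction is coded as zero.

**Assumption 1 (Dyadic interference).** For $i\ne j$, the outcome from unit $i$ to unit $j$ is $Y_{ij}(Z_i,Z_j)$.

For $z\in\{0,1\}$, put $S_{ii}(z)=0$ and
$$
S_{ij}(z)=Y_{ij}(z,z)+Y_{ji}(z,z),\qquad Y_i(z)=\sum_{j}S_{ij}(z),\qquad \mu_z=\frac1n\sum_{i<j}S_{ij}(z).
$$
The global average treatment effect is $\tau=\mu_1-\mu_0$. The counterfactual degree of a unit is the number of units with which it interacts, in either direction, when everyone receives $z$. Let $d_\infty(z)$ be the largest such degree, and let $d_\infty=\max_z d_\infty(z)$.

**Assumption 2 (Design).** Either the $Z_i$ are independent with $0<\operatorname{pr}(Z_i=1)<1$ (Bernoulli randomization), or a uniformly random set of $n_1$ units is treated, where $2\le n_1\le n-2$ (complete randomization).

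Write $p_i=\operatorname{pr}(Z_i=1)$, $q_i=1-p_i$, $P_1=\min_ip_i$ and $P_0=\min_iq_i$. Let $p_{ij}$ be the probability that $i$ and $j$ are both treated, and $q_{ij}$ the probability that both are controls. All of these may depend on $n$.

**Assumption 3 (Boundedness).** For some $K>0$, $|Y_{ij}(z,z)|\le K$ for all $i\neq j$ and $z\in\{0,1\}$.

## 3 Estimation of the global average treatment effect

### 3.1 Estimators

Define the observable quantities
$$
T_1=\sum_{i<j}\frac{Z_iZ_jS_{ij}(1)}{p_{ij}},\quad T_0=\sum_{i<j}\frac{(1-Z_i)(1-Z_j)S_{ij}(0)}{q_{ij}},\quad \hat n_1=\sum_i\frac{Z_i}{p_i},\quad \hat n_0=\sum_i\frac{1-Z_i}{q_i}.
$$
Both estimators of Li et al. (2025) have the form $\hat\tau=\hat\mu_1-\hat\mu_0$. The Horvitz–Thompson estimator uses $\hat\mu_z=T_z/n$. The Hájek estimator uses $\hat\mu_z=T_z/\hat n_z$, with $0/0=0$. They coincide under complete randomization.

We write $\sigma^2=\operatorname{var}(\hat\tau)$ and assume $\sigma>0$ throughout Section 3. We call $\hat\tau$ asymptotically normal if $(\hat\tau-\tau)/\sigma\to N(0,1)$ in distribution.

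### 3.2 Berry–Esseen bounds

Let $\Phi$ be the standard normal distribution function, let $\operatorname{Kol}(W)=\sup_x|\operatorname{pr}(W\le x)-\Phi(x)|$, and put
$$
L=K\sum_{z\in\{0,1\}}\left\{\frac{d_\infty(z)}{P_z}+\frac1{P_z^2}\right\}.
$$

**Theorem 1.** *There is an absolute constant $C$ such that, under Assumptions 1–3, either estimator satisfies*
$$
\operatorname{Kol}\left(\frac{\hat\tau-\tau}{\sigma}\right)\le \frac{CL}{n\sigma}.
$$

When $K$ is fixed and $P_0,P_1$ are bounded away from zero, the bound is $O\{d_\infty/(n\sigma)\}$. The condition $d_\infty=o(n\sigma)$ alone then gives asymptotic normality. This is weaker than the condition of Li et al. (2025) by a factor $n^{1/3}$, and it needs none of the additional conditions of Yu et al. (2026).

To illustrate, take Bernoulli randomization with a fixed probability and a network with about $n^{1-\beta}$ hubs of degree $n^{\beta}$, all other degrees being bounded. If the outcomes on edges lie between two positive constants, the Horvitz–Thompson estimator has $n\sigma$ of order $n^{(1+\beta)/2}$. Li et al. (2025) require $\beta<1/3$, and Yu et al. (2026) require $\beta=0$. Theorem 1 covers every $\beta<1$, and Theorem 4 below shows that normality fails at $\beta=1$.

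**Theorem 2.** *There is an absolute constant $c>0$ with the following property. Let $K,\varepsilon>0$, let $d\ge1$ be an integer, and let $p\in(0,1/2]$ be rational. For either estimator and either design with $p_i=p$, there is a population satisfying Assumptions 1–3 with $d_\infty(1)=d$, $d_\infty(0)=0$ and $L/(n\sigma)<\varepsilon$, for which*
$$
\operatorname{Kol}\left(\frac{\hat\tau-\tau}{\sigma}\right)\ge \frac{cL}{n\sigma}.
$$

The case $p>1/2$ follows by exchanging the arms. Thus neither the term $d_\infty(z)/P_z$ nor the term $1/P_z^2$ can be replaced by one of smaller order.

### 3.3 Necessary and sufficient conditions

In this subsection $\hat\tau$ is the Horvitz–Thompson estimator, and the outcomes need not be bounded. With $X_i=Z_i-p_i$, direct expansion gives
$$
n(\hat\tau-\tau)=\sum_ia_iX_i+\sum_{i<j}b_{ij}X_iX_j, \tag{1}
$$
where $b_{ij}=b_{ji}$ and we set $b_{ii}=0$. Under Bernoulli randomization,
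$$
a_i=\frac{Y_i(1)}{p_i}+\frac{Y_i(0)}{q_i},\qquad b_{ij}=\frac{S_{ij}(1)}{p_{ij}}-\frac{S_{ij}(0)}{q_{ij}}. \tag{2}
$$
Under complete randomization, $Y_i(z)$ and $S_{ij}(z)$ in (2) are replaced respectively by
$$
\frac{n-1}{n-2}\{Y_i(z)-2\mu_z\},\qquad S^\circ_{ij}(z)=S_{ij}(z)-\frac{2\mu_z}{n-1}-\frac{Y_i(z)+Y_j(z)-4\mu_z}{n-2}, \tag{3}
$$
so that $\sum_ia_i=0$ and $\sum_jb_{ij}=0$ for every $i$.

**Definition 1.** For a polynomial of the form (1), let $v_i=p_iq_i$ and define

- the variance under independent assignment, $s^2=\sum_iv_ia_i^2+\sum_{i<j}v_iv_jb_{ij}^2$;
- the influence of unit $i$, $\gamma_i=(a_i^2+\sum_jv_jb_{ij}^2)^{1/2}$, and $\gamma=\max_{i,j}\max(\gamma_i,|b_{ij}|)$;
- the spectral norm $\kappa$ of the matrix with entries $(v_iv_j)^{1/2}b_{ij}$.

The Lindeberg condition requires that, for every $\varepsilon>0$,
$$
\frac1{s^2}\Big\{\sum_iv_i\gamma_i^2\,\mathbb 1(\gamma_i>\varepsilon s)+\sum_{i<j}v_iv_jb_{ij}^2\,\mathbb 1(|b_{ij}|>\varepsilon s)\Big\}\to0. \tag{4}
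$$
When $P_0$ and $P_1$ are bounded away from zero, (4) is equivalent to $\max_i\gamma_i=o(s)$.

**Theorem 3.** *Under Assumptions 1–2: (i) $\operatorname{Kol}\{(\hat\tau-\tau)/\sigma\}\le C(\gamma+\kappa)/s$ for an absolute constant $C$; (ii) if (4) holds, then $\hat\tau$ is asymptotically normal if and only if $\kappa=o(s)$.*

Counts, durations and click indicators are non-negative. For such outcomes under Bernoulli randomization, the characterization needs no side condition on the network.

**Theorem 4.** *Under Assumption 1, suppose that all $S_{ij}(z)\ge0$. Consider Bernoulli randomization with $\max_ip_i/P_1$ and $\max_iq_i/P_0$ bounded. Then $\hat\tau$ is asymptotically normal if and only if (4) holds. In particular, if $P_0$ and $P_1$ are bounded away from zero, then $\hat\tau$ is asymptotically normal if and only if*
$$
\frac{\max_i\{Y_i(1)+Y_i(0)\}^2}{\sum_i\{Y_i(1)+Y_i(0)\}^2}\to0. \tag{5}
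$$

The design condition holds for any common treatment probability, including one that tends to zero or one. Criterion (5) involves the network only through the unit-level totals. The next two examples show that Theorem 4 does not extend to signed outcomes or to complete randomization.

**Example 1.** Take a star centred at unit 1, with $S_{1j}(1)=1$, $S_{1j}(0)=-1$ and independent assignments with $p_i=1/2$. Then (1) equals $8X_1\sum_{j>1}X_j$, which has the law of $4\sum_{j>1}X_j$. The estimator is asymptotically normal although $\gamma_1=2s$.

**Example 2.** Take two disjoint cliques of size $n/2$, with outcomes one under treatment and zero under control. Under Bernoulli randomization with $p_i=1/2$, (5) holds. Under complete randomization with $n_1=n/2$, all $a_i$ vanish, $\gamma$ has order $n^{1/2}$, and $s$ and $\kappa$ both have order $n$. So (4) holds, and by Theorem 3 normality fails.

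## 4 Variance and confidence interval

The variance $\sigma^2$ involves products of potential outcomes that are never observed together. We estimate the upper bound $\bar\sigma=\sigma_0+\sigma_1\ge\sigma$, where $\sigma_z^2=\operatorname{var}(\hat\mu_z)$.

Let $\mathcal T$ be the set of treated units. For distinct $i,j\in\mathcal T$, put $\hat b_{ij}=S_{ij}(1)/p_{ij}$. Under complete randomization, centre these numbers by subtracting their average over all treated pairs. Put $\hat g_i=\sum_{j\in\mathcal T\setminus\{i\}}\hat b_{ij}$. For the Hájek estimator under Bernoulli randomization, subtract $\hat\mu_1/p_i$ from $\hat g_i$. Define
$$
\hat\sigma_1^2=\frac1{n^2}\Big(\sum_{i\in\mathcal T}q_i\hat g_i^2-\sum_{i<j;\ i,j\in\mathcal T}q_iq_j\hat b_{ij}^2\Big)_+ , \tag{6}
$$
where $x_+=\max(x,0)$. Define $\hat\sigma_0$ by exchanging the arms, and let $\hat\sigma=\hat\sigma_0+\hat\sigma_1$. For the Horvitz–Thompson estimator under Bernoulli randomization, (6) is the positive part of the usual unbiased variance estimator under vertex sampling (see Bhattacharya et al., 2022).

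**Theorem 5.** *Let $0<\alpha<1$ and $c_\alpha=\Phi^{-1}(1-\alpha/2)$. There is a constant $C_\alpha$, depending only on $\alpha$, such that the following hold for either estimator under Assumptions 1–3.*

*(i) If $L/(n\bar\sigma)\to0$, then $\hat\sigma/\bar\sigma\to1$ in probability.*

*(ii) If $\bar\sigma>0$, then $\operatorname{pr}(|\hat\tau-\tau|\le c_\alpha\hat\sigma)\ge1-\alpha-C_\alpha L/(n\bar\sigma)$.*

*(iii) For every population, $\operatorname{pr}(|\hat\tau-\tau|\le c_\alpha\hat\sigma+C_\alpha L/n)\ge1-\alpha$.*

By (ii), the Wald interval is asymptotically valid whenever the bound in Theorem 1 tends to zero. It also remains valid when cancellation between the arms destroys normality, provided that $L=o(n\bar\sigma)$. By (iii), a widening that is then asymptotically negligible gives finite-sample coverage on every network.

The conservative variance estimator of Li et al. (2025) needs a tuning parameter at least as large as $d_\infty$, whereas $\hat\sigma$ needs none. Yu et al. (2026) give tuning-free estimators under the conditions described in Section 1. Park & Wager (2026) give jackknife estimators that are conservative in expectation.

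## 5 Discussion

The degree condition in the central limit theorem of Li et al. (2025) could be weakened, but their convergence rate cannot be improved when the probabilities are bounded away from zero and one. On any graph with degrees $d_i$, set $Y_{ij}(z_i,z_j)=K\epsilon_i(z_i)$ on both directions of each edge, where the $\epsilon_i(z)$ are independent random signs. The data do not involve $\epsilon_i(1-Z_i)$, so the conditional variance of $\tau$ given the data is $K^2\sum_id_i^2/n^2$. This bounds from below the worst-case mean squared error of every design and estimator, and it matches their rate.

Two limitations remain. We have not computed the constants, so Theorem 5(iii) gives the order of the correction and not a numerical value. We also do not characterize the normal limits that can occur for signed outcomes or under complete randomization when (4) fails. Example 1 shows that such limits exist.

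## Appendix

We write $x\lesssim y$ if $x\le Cy$ for an absolute constant $C$, and $x\asymp y$ if also $y\lesssim x$. The $L^2$ norm is $\|\cdot\|$, and $(k)_j=k(k-1)\cdots(k-j+1)$. The subscript "ind" refers to independent assignments with the same marginal probabilities as the design. For a function $f$ of $Z$, $\partial_if$ is its value at $Z_i=1$ minus its value at $Z_i=0$.

### A Normal approximation of quadratic polynomials

#### A.1 Preliminaries

Let $F=A+Q$, where $A=a^\top X$, $Q=X^\top BX/2$, and $B=(b_{ij})$ is symmetric with zero diagonal. Under complete randomization we always require $\sum_ia_i=0$ and $B\mathbf 1=0$, so that $X$ may be replaced by $Z$ in $A$, $Q$ and $BX$. Put
$$
y=BX,\qquad g_i=a_i+y_i,\qquad V=\operatorname{diag}(v_i),\qquad \rho=\gamma+\kappa .
$$
The quantity $\rho$ is subadditive in $F$. Since $V^{1/2}BV^{1/2}$ is similar to $BV$,
$$
\kappa\le\max_i\sum_jv_j|b_{ij}|,\qquad \rho\lesssim\max_i|a_i|+\max_{i,j}|b_{ij}|+\max_i\sum_jv_j|b_{ij}|. \tag{A1}
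$$
Using $E_{\rm ind}y_i^4\le3(\sum_jv_jb_{ij}^2)^2+\sum_jv_jb_{ij}^4$, we also have
$$
s^2\le\sum_iv_i\gamma_i^2\le2s^2,\qquad E_{\rm ind}(a_i^2+y_i^2)=\gamma_i^2,\qquad E_{\rm ind}(a_i^4+y_i^4)\lesssim\gamma^2\gamma_i^2. \tag{A2}
$$

Under complete randomization, all $v_i$ equal a common $v$, with $nv\ge1$ and $s^2\le nv\gamma^2$. If a uniformly random set of $k$ units is treated, expanding and using the zero sums gives $EA=EQ=E(AQ)=0$ and
$$
EA^2=\frac{k(n-k)}{(n)_2}\sum_ia_i^2,\qquad EQ^2=\frac{(k)_2(n-k)_2}{(n)_4}\sum_{i<j}b_{ij}^2. \tag{A3}
$$
At $k=n_1$, the ratio $\|F\|^2/s^2$ is at least $1/4$ and equals $1+O\{(nv)^{-1}\}$. Hence under either design
$$
\|F\|\asymp s,\qquad \big|\|F\|-s\big|\lesssim\gamma. \tag{A4}
$$

We next introduce reversible moves $\pi_e$ with rates $r_e$. Under Bernoulli randomization, $e$ is a unit $i$, $\pi_e$ flips $Z_i$, and $r_e=|X_i|$. Under complete randomization, $e$ is a pair $\{i,j\}$, $\pi_e$ swaps $Z_i$ and $Z_j$, and $r_e=1/n$. Let $\Delta_ef=f-f\circ\pi_e$ and $\mathcal Mf=\sum_er_e\Delta_ef$. Reversibility gives
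$$
E(f_1\mathcal Mf_2)=\tfrac12E\sum_er_e\,\Delta_ef_1\,\Delta_ef_2. \tag{A5}
$$
Put $\mathcal E(f)=E(f\mathcal Mf)$ and $\|f\|_*^2=\|f\|^2+\mathcal E(f)$. Taking absolute values does not increase $\|\cdot\|_*$.

The self-adjoint operator $\mathcal M$ maps a multilinear monomial of degree $k$ to a multiple of itself plus terms of lower degree. The multiple is $k$ under Bernoulli randomization and $k(n+1-k)/n$ under complete randomization. Therefore
$$
\mathcal E(f)\le k\|f\|^2\quad\text{for every polynomial $f$ of degree at most }k. \tag{A6}
$$

The first lemma transfers moment bounds from one design to the other. It uses the symmetrization idea of Minsky & Papert (1969).

**Lemma 1.** *If $f$ is a polynomial of degree at most six that is non-negative on $\{0,1\}^n$, then $Ef\lesssim E_{\rm ind}f$ under complete randomization.*

*Proof.* Let $N=\sum_iZ_i$ and $\bar f(k)=E_{\rm ind}(f\mid N=k)$. A multilinear monomial of degree $j$ has conditional mean $(k)_j/(n)_j$, so $\bar f$ is a polynomial of degree at most six. It is non-negative on $\{0,\dots,n\}$, and $Ef=\bar f(n_1)$.

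Let $\omega=(nv)^{1/2}$, and suppose that $\omega$ exceeds a large absolute constant. By the classical Berry–Esseen theorem, each interval $[n_1+2j\omega,\,n_1+(2j+1)\omega]$, $j=0,\dots,6$, has binomial probability bounded below. Each therefore contains an integer $k_j$ with $0\le\bar f(k_j)\lesssim E_{\rm ind}f$. The Lagrange coefficients for evaluating at $n_1$ from these seven nodes are bounded, which proves the claim.

If $\omega$ is bounded, Chebyshev's inequality shows that the mode $n_1$ of $N$ has probability bounded below. The claim then follows from $f\ge0$. ∎

**Lemma 2.** *Let $h_i=a_i+\theta y_i$ with $0\le\theta\le1$, let $|c_i|\le1$, and let $u_i=g_ih_i$ or $u_i=g_i|h_i|$. Then*
$$
E_{\rm ind}\Big(\sum_ic_iX_iu_i\Big)^2\lesssim\gamma^2s^2,\qquad \operatorname{var}_{\rm ind}\Big(\sum_iv_ig_ih_i\Big)\lesssim\rho^2s^2.
$$

*Proof.* All moments are under independence. Since $u_i$ does not depend on $Z_i$ and $E(X_if)=v_iE\partial_if$, the first quantity equals
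$$
\sum_ic_i^2v_iEu_i^2+\sum_{i\ne j}c_ic_jv_iv_jE(\partial_ju_i\,\partial_iu_j).
$$
By (A2), $Eu_i^2\lesssim\gamma^2\gamma_i^2$. Also $|\partial_ju_i|\le|b_{ij}|(|g_i|+|h_i|+|b_{ij}|)$, so $E(\partial_ju_i)^2\lesssim\gamma^2b_{ij}^2$. This proves the first bound.

The second sum is a constant plus $(1+\theta)a^\top VBX+\theta X^\top BVBX$. The form $a^\top VBX$ has variance at most $\kappa^2\sum_iv_ia_i^2$. The off-diagonal part of $X^\top BVBX$ has variance at most $2\operatorname{tr}\{(V^{1/2}BV^{1/2})^4\}\le4\kappa^2s^2$. Its diagonal part has variance at most $\sum_jv_j(\sum_iv_ib_{ij}^2)^2\le2\gamma^2s^2$. ∎

#### A.2 A Berry–Esseen bound with a remainder

**Proposition 1.** *Under either design, if $s>0$, then every function $R$ of $Z$ satisfies*
$$
\operatorname{Kol}\left(\frac{F+R}{\|F\|}\right)\lesssim\frac{\rho+\|R\|_*}{s}.
$$

Step 1 below is the exchangeable-pair argument of Shao & Zhang (2019) and Zhang (2022, Section 4), included for completeness. Step 2 is a computation of the kind used by Eichelsbacher et al. (2023). Steps 3 and 4 treat complete randomization.

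*Proof.* Scale so that $\|F\|=1$, and hence $s\asymp1$. Under Bernoulli randomization, $\mathcal MA=A$ and $\mathcal MQ=2Q$; put $\theta=1/2$. Under complete randomization, for $i\in\mathcal T$ and $j\notin\mathcal T$,
$$
\Delta_{\{i,j\}}A=a_i-a_j,\qquad \Delta_{\{i,j\}}Q=y_i-y_j+b_{ij}. \tag{A7}
$$
Since $\sum_{i\in\mathcal T}y_i=2Q=-\sum_{j\notin\mathcal T}y_j$, summing gives $\mathcal MA=A$ and $\mathcal MQ=2(1-1/n)Q$; put $\theta=n/\{2(n-1)\}$.

In both cases $H=A+\theta Q$ satisfies $\mathcal MH=F$ and $\mathcal E(H)=E(HF)\le1$. Let $h_i=a_i+\theta y_i$ and
$$
\Gamma=\tfrac12\sum_er_e\,\Delta_eF\,\Delta_eH,\qquad \Lambda=\sum_er_e\,\Delta_eF\,|\Delta_eH|.
$$
By (A5), $E\Gamma=1$.

*Step 1: Stein's method.* Let $W=F+R$, and let $f$ be the bounded solution of $f'(w)-wf(w)=\mathbb 1(w\le x)-\Phi(x)$. The functions $f$, $f'$ and $wf(w)$ are bounded by one in absolute value, and $wf(w)$ is increasing (Chen et al., 2011, Lemma 2.3). Thus $\chi(w)=wf(w)-\mathbb 1(w\le x)$ is increasing, $|\chi|\le2$, and the increments of $f'$ are dominated by those of $\chi$. It follows that
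$$
|\Delta_ef(W)-f'(W)\Delta_eW|\le\Delta_eW\,\Delta_e\chi(W).
$$
By (A5), $E\{Ff(W)\}$ therefore differs from $E\{f'(W)\tfrac12\sum_er_e\Delta_eW\Delta_eH\}$ by at most
$$
\tfrac12E\sum_er_e|\Delta_eH|\,\Delta_eW\,\Delta_e\chi(W)=E\Big\{\chi(W)\sum_er_e|\Delta_eH|\,\Delta_eW\Big\},
$$
where the equality uses reversibility. By the Cauchy–Schwarz inequality, $E\sum_er_e|\Delta_eH\,\Delta_eR|\le2\mathcal E(R)^{1/2}$. Substituting into $E\{f'(W)-Wf(W)\}$ yields
$$
\operatorname{Kol}(W)\lesssim E|\Gamma-E\Gamma|+E|\Lambda|+\|R\|_*.
$$
It remains to bound the first two terms by a multiple of $\rho$.

*Step 2: Bernoulli randomization.* Here $\Lambda=\sum_iX_ig_i|h_i|$, and $\Gamma$ equals the cubic polynomial
$$
\Gamma_0=\tfrac12\sum_i|X_i|g_ih_i=\sum_iv_ig_ih_i+\tfrac12\sum_i(q_i-p_i)X_ig_ih_i.
$$
Lemma 2 gives both bounds.

*Step 3: $\Gamma$ under complete randomization.* By (A7),
$$
\Gamma=\frac1{2n}\sum_{i\in\mathcal T,\,j\notin\mathcal T}(g_i-g_j+b_{ij})(h_i-h_j+\theta b_{ij}).
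$$
We have $n^{-1}E\sum_{i\in\mathcal T,j\notin\mathcal T}b_{ij}^2\lesssim(nv)^{-1}$, $\mathcal E(F)\le2$ and $\mathcal E(H)\le1$. By the Cauchy–Schwarz inequality, deleting the two explicit $b_{ij}$ terms changes $\Gamma$ by $O\{(nv)^{-1/2}\}$ in $L^1$. Because $\sum_ig_i=\sum_ih_i=0$, what remains is
$$
\Gamma_0+n^{-1}(A+2Q)(A+2\theta Q).
$$
Hence $E|\Gamma-\Gamma_0|\lesssim(nv)^{-1/2}\lesssim\gamma$. Lemmas 1 and 2 give $E(\Gamma_0-E_{\rm ind}\Gamma_0)^2\lesssim\rho^2$. Therefore $E|\Gamma-E\Gamma|\le2E|\Gamma-E_{\rm ind}\Gamma_0|\lesssim\rho$.

*Step 4: $\Lambda$ under complete randomization.* Write $\Lambda=n^{-1}\sum_eu_e$, where $u_e=\Delta_eF|\Delta_eH|$. The operator $\Delta_e/2$ is an orthogonal projection that fixes $u_e$. For disjoint pairs $e,e'$ the two projections commute, so $E(u_eu_{e'})=E(\Delta_{e'}u_e\,\Delta_eu_{e'})/4$. Each pair meets fewer than $2n$ pairs. Consequently
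$$
E\Lambda^2\le\frac2n\sum_eEu_e^2+\frac1{4n^2}\sum_{e\cap e'=\emptyset}E(\Delta_{e'}u_e)^2. \tag{A8}
$$
Since $n^{-1}\sum_j(Z_i-Z_j)^2=|X_i|$, the first term is at most a constant times
$$
E\sum_i|X_i|(a_i^4+y_i^4)+\frac vn\sum_{i<j}b_{ij}^4\lesssim\gamma^2 .
$$
Here we used Lemma 1, (A2) and $1/n\le v$; note that $|X_i|$ is linear in $Z_i$.

For disjoint $e=\{i,j\}$ and $e'=\{k,l\}$, put $\beta_{ee'}=|b_{ik}|+|b_{il}|+|b_{jk}|+|b_{jl}|$. By (A7), applying $\pi_{e'}$ changes each of $\Delta_eF$ and $\Delta_eH$ by at most $\beta_{ee'}$. Thus
$$
(\Delta_{e'}u_e)^2\lesssim\beta_{ee'}^2(Z_i-Z_j)^2(Z_k-Z_l)^2(\gamma^2+y_i^2+y_j^2).
$$
Under independence, the conditional mean of $y_i^2+y_j^2$ given $Z_i,Z_j,Z_k,Z_l$ is $O(\gamma^2)$. Lemma 1 then gives $E(\Delta_{e'}u_e)^2\lesssim\beta_{ee'}^2v^2\gamma^2$. Since $\sum\beta_{ee'}^2\lesssim n^2\sum_{i<j}b_{ij}^2$, the second term of (A8) is also $O(\gamma^2)$. ∎

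### B Proofs of Theorems 1 and 2

Put $F_z=T_z-n\mu_z$ for the Horvitz–Thompson estimator and $F_z=T_z-\hat n_z\mu_z$ for the Hájek estimator. These are polynomials of the form considered in Appendix A. Let $\bar s=\|F_0\|+\|F_1\|$.

**Lemma 3.** *Under Assumptions 1–3, $\rho(F_z)\lesssim L$ and $\|n(\hat\mu_z-\mu_z)-F_z\|\lesssim L$. There are also an event $\mathcal G$ and variables $R_z$ such that*
$$
n(\hat\mu_z-\mu_z)=F_z+R_z\ \text{ on }\mathcal G,\qquad \|R_z\|_*\lesssim L,\qquad \bar s\operatorname{pr}(\mathcal G^c)\lesssim L.
$$

*Proof.* By symmetry we treat $z=1$, and write $d=d_\infty(1)$. We have $|Y_i(1)|+|\mu_1|\lesssim Kd$. Under complete randomization we also have $p_{ij}\ge P_1^2/2$, $|S_{ij}^\circ(1)|\lesssim K$ and $\sum_{j\ne i}|S^\circ_{ij}(1)|\lesssim Kd$. In every case the coefficients of $F_1$ therefore satisfy
$$
|a_i|+\sum_jv_j|b_{ij}|\lesssim Kd/P_1,\qquad |b_{ij}|\lesssim K/P_1^2 ,
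$$
and (A1) gives $\rho(F_1)\lesssim L$. For the Horvitz–Thompson estimator, take $R_z=0$ and let $\mathcal G$ be the sure event.

It remains to treat the Hájek estimator under Bernoulli randomization. Put $P=\min(P_0,P_1)$ and $M=nP_1$. We have $|T_1|\le K\hat n_1^2$, $|\mu_1|\le Kn$ and
$$
\|F_1\|^2\lesssim K^2\left(\frac{nd^2}{P_1}+\frac{nd}{P_1^2}\right)\lesssim\min\{ML^2,\ K^2(n+1/P)^4\}. \tag{B1}
$$
If $nP<1$, then $\|\hat n_z\|\le2/P$. Both $F_z$ and $n(\hat\mu_z-\mu_z)$ then have norm $O(K/P^2)=O(L)$, and we take $\mathcal G=\emptyset$ and $R_z=0$.

Suppose that $nP\ge1$. Put
$$
\mathcal G=\{\hat n_0\ge n/2,\ \hat n_1\ge n/2\},\qquad \zeta=\frac{n}{\max(\hat n_1,n/2)}-1,\qquad R_1=F_1\zeta .
$$
Then $n(\hat\mu_1-\mu_1)=F_1+R_1$ whenever $\hat n_1\ge n/2$. Otherwise $F_1$ and $n(\hat\mu_1-\mu_1)$ are $O(Kn^2)$. The elementary inequality
$$
Ee^{-tX_i}\le e^{p_it^2/2}\qquad(t\ge0) \tag{B2}
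$$
gives $\operatorname{pr}(\hat n_z<n/2)\le e^{-nP/8}$. Since $\bar s\lesssim Kn^2$ and $Kn^2e^{-nP/16}\lesssim K/P^2\le L$, all the claims follow once we show $\|R_1\|_*\lesssim L$.

Here $g_i=\partial_iF_1=p_i^{-1}\{\sum_jS_{ij}(1)Z_j/p_j-\mu_1\}$, and $\zeta$ is a 4-Lipschitz function of $\hat n_1/n$ that vanishes at one. Computing fourth moments of independent sums gives
$$
(Eg_i^4)^{1/4}\lesssim K(d+1/P_1)/p_i\le P_1L/p_i,\qquad (E\zeta^4)^{1/4}\lesssim M^{-1/2}.
$$
Also $|\partial_iR_1|\le|g_i\zeta|+4(|F_1|+|g_i|)/(np_i)$. With (B1), this gives $\|\partial_iR_1\|\lesssim P_1L/(p_iM^{1/2})$, so
$$
\mathcal E(R_1)=\sum_iv_i\|\partial_iR_1\|^2\lesssim L^2 .
$$
Finally, $\operatorname{var}(R_1)\le\mathcal E(R_1)$ by the Efron–Stein inequality, and $|ER_1|\le\|F_1\|\,\|\zeta\|\lesssim L$. ∎

*Proof of Theorem 1.* Let $F=F_1-F_0$. By Lemma 3, $|n\sigma-\|F\||\lesssim L$. The theorem is trivial unless $L/(n\sigma)$ is below a small absolute constant, in which case $\|F\|\asymp n\sigma$. Proposition 1 with $R=R_1-R_0$ gives
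$$
\operatorname{Kol}\{n(\hat\tau-\tau)/\|F\|\}\lesssim L/\|F\|+\operatorname{pr}(\mathcal G^c)\lesssim L/(n\sigma).
$$
Replacing $\|F\|$ by $n\sigma$ costs $O\{L/(n\sigma)\}$, because $\sup_x|\Phi(tx)-\Phi(x)|\lesssim|t-1|$ for $t\ge1/2$. ∎

*Proof of Theorem 2.* By scaling, take $K=1/2$. Take $k$ disjoint cliques of $d+1$ units, with $S_{ij}(1)=1$ within cliques and no other interactions. Then $L\le d/p+2/p^2$.

For the Horvitz–Thompson estimator under Bernoulli randomization, $n(\hat\tau-\tau)$ is a sum of $k$ independent copies of a centred lattice variable $\xi$ with span $h=p^{-2}$. For any such sum, with standard deviation $s$, the theorem of Esseen (1956) states that $s$ times the Kolmogorov distance of the standardized sum converges, as $k\to\infty$, to
$$
\frac1{6\sqrt{2\pi}}\left(\frac{|E\xi^3|}{E\xi^2}+3h\right). \tag{B3}
$$
If $dp\le1$, then $3h\ge L$.

Suppose that $dp>1$, and let $q=1-p$. Then $\xi=A+Q$ with $a_i=d/p$ and $b_{ij}=p^{-2}$. All moments of $X_i$ are non-negative because $p\le1/2$. Hence
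$$
E\xi^3\ge3E(A^2Q)=\frac{3(d+1)d^3q^2}{p^2},\qquad E\xi^2=\frac{(d+1)d^2q}{p}+\frac{(d+1)dq^2}{2p^2}\le\frac{3(d+1)d^2q}{2p}.
$$
So $E\xi^3/E\xi^2\ge d/p$. In both cases (B3) is at least $L/(6\sqrt{2\pi})$, and a large $k$ proves the claim for this estimator and design.

Now fix such a $k$ and add isolated units, letting $n\to\infty$ with $np$ an integer. This leaves $L$ unchanged. Under complete randomization, the assignments within the cliques become independent and $p_{ij}\to p^2$. For the Hájek estimator, $(n/\hat n_1)\mathbb 1(\hat n_1>0)\to1$ in $L^2$, because $\hat n_1/n\to1$ in probability and $\operatorname{pr}(\hat n_1<n/2)$ is exponentially small. In both cases the law and the variance of $n(\hat\tau-\tau)$ converge to those just considered. Since $\Phi$ is continuous, the Kolmogorov distance is lower semicontinuous under weak convergence. The lower bound therefore persists with a smaller absolute constant. ∎

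### C Proofs of Theorems 3 and 4

In this appendix $F$ is the polynomial (1), scaled so that $s=1$.

*Proof of Theorem 3.* Part (i) is Proposition 1 with $R=0$.

For (ii), we first reduce complete randomization to Bernoulli randomization by the coupling of Hájek (1960); Filmus & Mossel (2019) give related comparisons for polynomials. Condition (4) and (A2) give $1\le nv\varepsilon^2+o(1)$ for every $\varepsilon>0$. Thus $nv\to\infty$ and $\|F\|\to1$.

Order the units uniformly at random. Let $Z^{(k)}$ treat the first $k$ of them, and let $A^{(k)},Q^{(k)}$ be the corresponding values of $A,Q$. For $2\le k\le l$,
$$
E(A^{(k)}\mid Z^{(l)})=\frac klA^{(l)},\qquad E(Q^{(k)}\mid Z^{(l)})=\frac{(k)_2}{(l)_2}Q^{(l)}.
$$
With (A3), these identities give $\|F(Z^{(k)})-F(Z^{(n_1)})\|\to0$ uniformly over $|k-n_1|\le(nv)^{2/3}$. An independent binomial$(n,n_1/n)$ variable $N$ lies in this range with probability tending to one, and $Z^{(N)}$ has independent coordinates. It therefore suffices to treat Bernoulli randomization.

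Choose $\varepsilon_n\to0$ so slowly that (4) holds with $\varepsilon=\varepsilon_n$. Delete every coefficient involving a unit with $\gamma_i>\varepsilon_n$, and every $b_{ij}$ with $|b_{ij}|>\varepsilon_n$. This changes $F$ by $o(1)$ in $L^2$. It changes $\kappa$ by $o(1)$, since the Frobenius norm dominates the spectral norm. We may thus assume $\gamma\to0$, and sufficiency follows from Proposition 1.

For necessity, replace the $X_i$ one at a time by $v_i^{1/2}G_i$, where the $G_i$ are independent standard normal variables, as in Rotar' (1979). The bounds (A2) hold for each hybrid vector, so $E|g_i|^3\lesssim\gamma\gamma_i^2$. By Taylor expansion, the characteristic function at $t$ changes in total by $O(|t|^3\gamma\sum_iv_i\gamma_i^2)=o(1)$. After an orthogonal change of variables, the Gaussian polynomial has the form
$$
\sum_k\{c_kG_k+\lambda_k(G_k^2-1)/2\},\qquad |\lambda_1|=\kappa .
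$$
Along any subsequence, pass to a further one on which $c_1\to c$, $\lambda_1\to\lambda$, and the sum of the other terms converges in law. If the total has a normal limit, Cramér's decomposition theorem shows that $cG_1+\lambda(G_1^2-1)/2$ is normal or constant. For $\lambda\ne0$ it is non-constant and bounded on one side. Hence $\lambda=0$. ∎

*Proof of Theorem 4.* In this proof, constants may depend on the bound for $\max_ip_i/P_1$ and $\max_iq_i/P_0$. Exchanging the arms changes the sign of $F$ and preserves (4). We may therefore assume that some $q_i\ge1/2$, so that $P_0$ is bounded away from zero.

Put $w_{ij}=S_{ij}(1)/p_{ij}$ and $w'_{ij}=S_{ij}(0)/q_{ij}$. By (2),
$$
\sum_jv_j|b_{ij}|\le\sum_j(p_jw_{ij}+q_jw'_{ij})=a_i. \tag{C1}
$$

*Sufficiency.* By (A1) and (C1), the principal submatrix of $V^{1/2}BV^{1/2}$ on $\{i:\gamma_i\le\varepsilon\}$ has spectral norm at most $\varepsilon$. By (4), the remaining entries have Frobenius norm $o(1)$. Thus $\kappa\to0$, and Theorem 3 applies.

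*Necessity.* The idea is that large terms cannot produce a Gaussian lower tail. The variable $F$ is the centred sum of the terms
$$
w_{ij}Z_iZ_j,\qquad w'_{ij}\{1-(1-Z_i)(1-Z_j)\}\qquad(i<j).
$$
These terms are non-negative and increasing in $Z$, so by the inequality of Harris (1960) any two are non-negatively correlated. Give a term of the first kind the size $\max(a_i,a_j,w_{ij})$, and a term of the second kind the size $\max(a_i,a_j)$.

For an interval $I$, let $F_I$ be the centred sum of the terms with size in $I$. It is obtained from $F$ by setting some outcomes to zero, so it satisfies (C1). We mark its coefficients and weights with a superscript $I$. Non-negative correlation and $p_i\lesssim v_i$ give
$$
\nu_I:=\sum_ip_i(a_i^I)^2+\sum_{i<j}p_ip_j(w^I_{ij})^2\lesssim\operatorname{var}(F_I). \tag{C2}
$$
We claim that, for all $\varepsilon,x>0$,
$$
\rho(F_{[0,\varepsilon]})\lesssim\varepsilon,\qquad F_{(\varepsilon,\infty)}\ge-C/\varepsilon,\qquad \operatorname{pr}(F_I\le-x)\le2\exp\{-cx^2/\operatorname{var}(F_I)\}. \tag{C3}
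$$

The first bound follows from (A1), (C1) and $w'_{ij}\le a_i/P_0$.

For the second, the terms involving unit $i$ have total mean at most $\sum_j\{p_ip_jw_{ij}+(p_i+p_j)w'_{ij}\}\lesssim p_ia_i$. The terms of size above $\varepsilon$ therefore have total mean at most a constant times
$$
\sum_{i:\,a_i>\varepsilon}p_ia_i+\sum_{i<j:\,w_{ij}>\varepsilon}p_ip_jw_{ij}\le\nu_{[0,\infty)}/\varepsilon\lesssim1/\varepsilon .
$$
As the terms are non-negative, the second bound follows.

For the third, drop the superscript $I$, and let $U$ and $U'$ be the sums of the terms of the first and second kinds. We treat $U$ by the argument of Janson (1990). Let $U_{ij}$ be the part of $U$ that involves $i$ or $j$. For $t\ge0$, Harris's inequality gives
$$
E(e^{-tU}\mid Z_iZ_j=1)\ge E(e^{-tU_{ij}}\mid Z_iZ_j=1)\,Ee^{-t(U-U_{ij})}\ge\{1-t(w_{ij}+a_i+a_j)\}\,Ee^{-tU}.
$$
Multiplying by $p_ip_jw_{ij}$ and summing over $i<j$ gives $-(d/dt)\log Ee^{-tU}\ge EU-t\nu_I$. Hence $Ee^{-t(U-EU)}\le e^{t^2\nu_I/2}$.

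Next, $0\le\partial_iU'\le a_i/P_0$. The $i$th Doob martingale difference of $U'$ is therefore $X_i$ times a predictable variable in $[0,a_i/P_0]$. By (B2), $Ee^{-t(U'-EU')}\le\exp\{t^2\nu_I/(2P_0^2)\}$. Chernoff's bound and (C2) complete the proof of (C3).

Now suppose that $F\to N(0,1)$. The function $\psi_n(\varepsilon)=\operatorname{var}(F_{[0,\varepsilon]})$ is increasing and at most one. By non-negative correlation,
$$
\operatorname{var}(F_{(\varepsilon',\varepsilon]})\le\psi_n(\varepsilon)-\psi_n(\varepsilon'),\qquad \operatorname{var}(F_{(\varepsilon,\infty)})\le1-\psi_n(\varepsilon).
$$
Along any subsequence, Helly's theorem gives a further one on which $\psi_n\to\psi$ pointwise. Put $\omega=\psi(0+)^{1/2}$, and choose $\varepsilon_n\to0$ with $\psi_n(\varepsilon_n)\to\omega^2$. By (C3) and Proposition 1, $F_{[0,\varepsilon_n]}$ converges in law to $\omega G$, where $G$ is standard normal; this is trivial if $\omega=0$.

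Suppose that $\omega<1$. Fix $\lambda\in(\omega,1)$, and then $\varepsilon>0$ with $\psi(\varepsilon)-\omega^2<c(1-\lambda)^2$. Write $F=F_{[0,\varepsilon_n]}+F_{(\varepsilon_n,\varepsilon]}+F_{(\varepsilon,\infty)}$. Applying (C3) and letting $n\to\infty$ gives, for every $x>0$,
$$
\Phi(-x)\le\operatorname{pr}(\omega G\le-\lambda x+C/\varepsilon)+2e^{-x^2}.
$$
This is false for large $x$, so $\omega=1$.

Thus $F=F'+F''$, where $F'=F_{[0,\varepsilon_n]}$ has $\gamma(F')\to0$ and $\operatorname{var}(F'')\to0$. For fixed $\varepsilon$ and large $n$, each $\gamma_i$ or $|b_{ij}|$ that exceeds $\varepsilon$ is at most twice the corresponding quantity for $F''$. The left side of (4) is then at most $12\operatorname{var}(F'')$, which tends to zero. Since the initial subsequence was arbitrary, (4) holds.

Finally, suppose that $P_0$ and $P_1$ are bounded away from zero. Then (2) and (C1) give $\gamma_i\asymp Y_i(1)+Y_i(0)$, and (A2) gives $s^2\asymp\sum_i\gamma_i^2$. Hence (4) is equivalent to (5). ∎

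### D Proof of Theorem 5

We use the notation of Appendix B.

**Lemma 4.** *There are variables $\eta_z\ge0$ with $\|\eta_z\|_*\lesssim L$ such that $|n\hat\sigma_z-\|F_z\||\le\eta_z$ on $\mathcal G$.*

*Proof.* Take $z=1$, and let the notation of Appendix A refer to $F_1$. Define non-negative $J,D,J_0,D_0$ by
$$
J^2=\sum_iq_iZ_ig_i^2,\quad D^2=\sum_{i<j}q_iq_jZ_iZ_jb_{ij}^2,\quad J_0^2=E_{\rm ind}J^2,\quad D_0^2=E_{\rm ind}D^2 .
$$
Then $J_0^2-D_0^2=s^2$, $D_0\le s$ and $J_0\le\sqrt2s$. Let $\hat J^2$ and $\hat D^2$ be the two sums in (6), and put $t=|\hat J-J_0|+|\hat D-D_0|$. We have
$$
|n\hat\sigma_1-s|\le4t. \tag{D1}
$$
Indeed, if $t\ge s$, the left side is at most $\max(\hat J,s)\le3t$. If $t<s$, then $|n^2\hat\sigma_1^2-s^2|\le t(2\sqrt2s+t)\le4ts$.

Since $q_iZ_i=v_i+q_iX_i$, Lemma 2 gives $\operatorname{var}_{\rm ind}(J^2)\lesssim\rho^2J_0^2$. Direct expansion gives
$$
\operatorname{var}_{\rm ind}(D^2)\le\sum_iv_i\Big(\sum_jv_jb_{ij}^2\Big)^2+\sum_{i<j}v_iv_jb_{ij}^4\le3\gamma^2D_0^2 .
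$$
With $0/0=0$,
$$
|J-J_0|+|D-D_0|\le|J^2-J_0^2|/J_0+|D^2-D_0^2|/D_0 .
$$
By Lemma 1 and (A6), the right side has $\|\cdot\|_*$-norm $O(\rho)=O(L)$.

In view of (D1) and (A4), it remains to bound $|\hat J-J|+|\hat D-D|$ on $\mathcal G$ by a variable with $\|\cdot\|_*$-norm $O(L)$. There are three cases.

For the Horvitz–Thompson estimator under Bernoulli randomization, $\hat J=J$ and $\hat D=D$.

For the Hájek estimator under Bernoulli randomization, $\hat D=D$ and $\hat g_i-g_i=-F_1/(\hat n_1p_i)$. On $\mathcal G$ this gives $|\hat J-J|\le|F_1|\{2/(nP_1)\}^{1/2}$. Now apply (B1) and (A6).

Under complete randomization, (3) shows that $S_{ij}(1)/p_{ij}$ equals a constant plus $(a_i+a_j)/(n_1-1)+b_{ij}$. Hence
$$
\hat b_{ij}-b_{ij}=\frac{a_i+a_j}{n_1-1}-\frac{2F_1}{n_1(n_1-1)},\qquad \hat g_i-g_i=\frac{A-a_i}{n_1-1}-\frac{2F_1}{n_1}.
$$
Thus $|\hat J-J|+|\hat D-D|\lesssim\gamma+(|A|+|F_1|)n_1^{-1/2}$. By (A6) and $s^2\le n_1\gamma^2$, the right side has $\|\cdot\|_*$-norm $O(\gamma)=O(L)$. ∎

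*Proof of Theorem 5.* Lemma 3 gives $|n\bar\sigma-\bar s|\lesssim L$. Together with Lemma 4 and the bound on $\operatorname{pr}(\mathcal G^c)$, this proves (i).

Put $\delta=L/\bar s\in(0,\infty]$, $F=F_1-F_0$ and $\xi=|R_1-R_0|+c_\alpha(\eta_0+\eta_1)$, so that $\|\xi\|_*\lesssim(1+c_\alpha)L$. For $t\ge0$, let
$$
m(t)=\operatorname{pr}(|\hat\tau-\tau|>c_\alpha\hat\sigma+tL/n).
$$
Suppose that $\delta\le1$. Lemmas 3 and 4 give
$$
m(t)\le\operatorname{pr}\{|F|+\xi>(c_\alpha+t\delta)\bar s\}+O(\delta).
$$
If $\|F\|\ge c_\alpha\alpha^{1/2}\bar s/2$, apply Proposition 1 to $F+\xi$ and $-F+\xi$, and use $\|F\|\le\bar s$. Otherwise, Markov's inequality bounds the probability on the right by $\alpha/2+2\|\xi\|^2/(c_\alpha\bar s)^2$. In either case, for a constant $C'_\alpha$,
$$
m(t)\le\max\{2\Phi(-c_\alpha-t\delta),\ \alpha/2\}+C'_\alpha\delta. \tag{D2}
$$
Part (ii) is trivial unless $L/(n\bar\sigma)$ is small. In that case $\delta\le2L/(n\bar\sigma)\le1$, and (ii) follows from (D2) with $t=0$.

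For (iii), choose $\delta_0\in(0,1]$ with $C'_\alpha\delta_0\le\min\{\alpha/2,\ 2\Phi'(c_\alpha+1)\}$. If $\delta\le\delta_0$ and $t\ge1/\delta_0$, then
$$
2\Phi(-c_\alpha-t\delta)\le\alpha-2\Phi'(c_\alpha+1)\,\delta/\delta_0\le\alpha-C'_\alpha\delta ,
$$
so (D2) gives $m(t)\le\alpha$. If $\delta>\delta_0$, Lemma 3 gives $n\|\hat\tau-\tau\|\le(\delta_0^{-1}+C)L$. Markov's inequality then gives $m(t)\le\alpha$ for $t\ge(\delta_0^{-1}+C)\alpha^{-1/2}$. ∎
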